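\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[font=small]{caption}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\xs}{x^{\star}}
\newcommand{\fs}{f^{\star}}

\title{\textbf{Sharp Rates for the Primal Accelerated Newton Method}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doikov recently showed that the regularized Newton method with momentum, with predetermined parameters and one linear solve per iteration, converges as $O(L_2R^3/k^3)$ on convex functions with $L_2$-Lipschitz Hessian. We prove that $L_2$ can be replaced by the oscillation of the third derivative over distances of order $R/k$. The same two-line iteration therefore attains $O(1/k^{3+\nu})$ when the third derivative is $\nu$-H\"older continuous, up to $O(1/k^4)$, still with predetermined parameters and without extragradient steps. We also show that these exponents are the best possible for this iteration. For Lipschitz Hessians, every predetermined schedule with momentum in $[0,1]$ has worst-case error $\Omega(L_2R^3/N^3)$, even if it is tuned to the horizon $N$ and the best iterate is returned. Moreover, on each of these classes, no deterministic rule that adapts the parameters along the trajectory can guarantee a better exponent at all iterations.
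\end{abstract}

\section{Introduction}

We study the problem
\[
\min_{x\in\R^n} f(x),
\]
where $f$ is convex and twice continuously differentiable. We assume that it has a minimizer $\xs$ and that a bound $R\ge\|x_0-\xs\|$, $R>0$, is given. Norms are Euclidean for vectors and spectral for matrices, and $F_k:=f(x_k)-\fs$.

The \emph{primal accelerated Newton method} of Doikov~\cite{doikov2026} starts from $y_0=x_0$ and repeats
\begin{equation}\label{Method}
\left.
\begin{array}{rcl}
x_{k+1}&=&y_k-\bigl(\nabla^2f(y_k)+\frac1{\alpha_k}I\bigr)^{-1}\nabla f(y_k)\\[8pt]
y_{k+1}&=&x_{k+1}+\beta_k(x_{k+1}-x_k)
\end{array}\right\},\qquad k\ge0,
\end{equation}
with step-sizes $\alpha_k>0$ and momentum coefficients $\beta_k\in[0,1]$. An iteration consists of one oracle call and one linear system. The main theorem of~\cite{doikov2026} gives a predetermined schedule with $F_k\le 27L_2R^3/(2k^3)$ whenever the Hessian is $L_2$-Lipschitz. General second-order methods reach $O(1/k^{7/2})$ on this class, and~\cite{doikov2026} asks whether that rate is compatible with such simple iterations.

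In this paper, we ask how fast~\eqref{Method} can be. The relevant quantity turns out to be the variation of the third derivative, rather than its size. We call $M:(0,\infty)\to(0,\infty)$ a \emph{modulus} if $M(r)$ is nondecreasing and $M(r)/r$ is nonincreasing. Our smoothness assumption is that, for all $x,s\in\R^n$, $r>0$ and $\|h\|\le r$,
\begin{equation}\label{Smooth}
\boxed{\;\bigl\|\nabla^2f(x+h+s)-\nabla^2f(x+h)-\nabla^2f(x+s)+\nabla^2f(x)\bigr\|\;\le\;M(r)\|s\|.\;}
\end{equation}
An $L_2$-Lipschitz Hessian satisfies~\eqref{Smooth} with $M\equiv2L_2$. For $f\in C^3$, condition~\eqref{Smooth} says exactly that $\|D^3f(x+h)-D^3f(x)\|\le M(r)$, and $D^3f$ itself may be unbounded. We give a predetermined schedule for which
\[
F_k\;=\;O\Bigl(M\bigl(\tfrac Rk\bigr)\frac{R^3}{k^3}\Bigr),
\]
and we prove lower bounds that match it. Table~\ref{Table} compares the guarantees.

\begin{table}[htbp]
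\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
\toprule
& Lipschitz $\nabla^2f$ & $\nu$-H\"older $D^3f$ & Lipschitz $D^3f$\\
\midrule
Gradient regularization~\cite{mishchenko2023,doikov2024} & $2$ & $2+\nu$ & $3$\\
Method~\eqref{Method}, analysis of~\cite{doikov2026} & $3$ & -- & --\\
\textbf{This paper:} attained by~\eqref{Method} & $3$ & $\mathbf{3}+\boldsymbol\nu$ & $\mathbf 4$\\
\midrule
\textbf{This paper:} limit for~\eqref{Method} & $\mathbf 3$ & $\mathbf{3}+\boldsymbol\nu$ & $\mathbf 4$\\
Limit for all methods~\cite{arjevani2019} & $7/2$ & -- & $5$\\
\bottomrule
\end{tabular}
\caption{Exponents $p$ in guarantees $F_k=O(1/k^p)$. The methods in the first three rows solve one linear system per iteration. A dash marks a case that the cited work does not treat.}
\label{Table}
\end{table}

\paragraph{Related Literature.}
For Lipschitz Hessians, cubic regularization converges as $O(1/k^2)$~\cite{nesterov2006}, and its accelerated version as $O(1/k^3)$~\cite{nesterov2008}. The rate $O(1/k^{7/2})$ of Monteiro and Svaiter~\cite{monteiro2013} is optimal~\cite{arjevani2019}. The logarithmic cost of their search was removed in~\cite{kovalev2022,carmon2022}, and a recent parameter-free variant is given in~\cite{agafonov2026}. These optimal schemes use extragradient steps and adapt to the observed oracle answers.

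For Lipschitz third derivatives, Nesterov~\cite{nesterov2021a,nesterov2021b} observed that convexity bounds $D^3f$ in terms of the Hessian, and he obtained a second-order method with the rate $O(1/k^4)$. The optimal exponent $5$ was reached up to logarithms in~\cite{kamzolov2020,chen2026}, and exactly by Dorn~\cite{dorn2026}. All these methods run an inner loop on a nonlinear subproblem. With one linear system per iteration, the best published rate that we know of is $O(1/k^3)$~\cite{doikov2024,hanzely2024}. Our upper bound uses two ideas from this line of work. One is Nesterov's observation. The other is the control of extrapolation errors by second differences of function values, which Dorn~\cite[Lemma~4.2]{dorn2026} uses to bound the total length of the inner loops.

Lower bounds for predetermined parameters have been studied for first-order methods~\cite{arjevani2016,kornowski2024,tsai2026,machen2026,mazhang2026}. We borrow from~\cite{kornowski2024,tsai2026} the idea of making a method overshoot on a Huber-type function. Changing the objective beyond the visited points is a standard resisting-oracle device, which is used in~\cite{unknown2026} to limit adaptive gradient steps. For~\eqref{Method}, we know of no earlier lower bound other than the general ones of~\cite{arjevani2019,dorn2026}.

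\paragraph{Contributions.}
Section~\ref{SecParam} introduces our schedule, and Section~\ref{SecStep} estimates the error of one step under~\eqref{Smooth}.

Section~\ref{SecRate} proves the new rate (Theorem~\ref{ThUpper}). For constant $M$, it recovers the rate of~\cite{doikov2026} up to an absolute factor. To our knowledge, it is the first rate beyond $1/k^3$ for a method with predetermined parameters and one linear solve per iteration. We also show that $M$ need not be known, at the price of $O(\log k)$ additional linear solves in total.

Section~\ref{SecFixed} shows that no predetermined schedule improves on $1/N^3$ for Lipschitz Hessians (Theorem~\ref{ThFixed}). Long steps, restarts and dependence on the horizon are all allowed. Together with~\cite{doikov2026}, this identifies the minimax error of such schedules as $\Theta(L_2R^3/N^3)$. In particular, they cannot reach the rate $1/k^{7/2}$.

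Section~\ref{SecAdaptive} gives a lower bound for every modulus and for adaptively chosen parameters (Theorem~\ref{ThAdaptive}).

\section{Parameters and Prox Centers}\label{SecParam}

Write $\lambda_k:=1/\alpha_k$ and $D:=\frac65R$. We fix an integer $k_0\ge0$, which delays the start of the momentum, and set
\[
t_k:=\max\{k-k_0,0\},\qquad \gamma_k:=\frac5{t_k+5},\qquad \rho_k:=\gamma_kD=\frac{6R}{t_k+5}.
\]
Our schedule is $\lambda_k=\bar\lambda_k$ with the following momentum:
\begin{equation}\label{Schedule}
\boxed{\;\bar\lambda_k:=20\cdot2^{\max\{k_0-k,0\}}\rho_kM(72\rho_k),\qquad \beta_k:=\frac{t_k}{t_k+6}.\;}
\end{equation}
We have not tried to optimize the numerical constants. Until the end of Section~\ref{SecRate} we keep this $\beta_k$, but we allow any positive $\lambda_k$ that do not decrease too quickly:
\begin{equation}\label{Decay}
\lambda_k\ge\tfrac12\lambda_{k-1}\quad(1\le k\le k_0),\qquad
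\lambda_k\ge\bigl(\tfrac{\gamma_k}{\gamma_{k-1}}\bigr)^2\lambda_{k-1}\quad(k>k_0).
\end{equation}
The sequence $\bar\lambda_k$ satisfies~\eqref{Decay} because $M(r)/r$ is nonincreasing.

As in~\cite{doikov2026}, we pass to the prox centers $v_0:=x_0$ and $v_{k+1}:=x_k+(x_{k+1}-x_k)/\gamma_k$. Since $\beta_k=\gamma_{k+1}(1/\gamma_k-1)$, we have
\[
y_k=\gamma_kv_k+(1-\gamma_k)x_k,\qquad x_{k+1}=\gamma_kv_{k+1}+(1-\gamma_k)x_k.
\]
The Newton step and its linearization error are
\[
s_k:=x_{k+1}-y_k=\gamma_k(v_{k+1}-v_k),\qquad e_k:=\nabla f(x_{k+1})-\nabla f(y_k)-\nabla^2f(y_k)s_k.
\]
We also use the notation
\[
a_{k+1}:=\frac1{\gamma_k\lambda_k},\qquad A_{k+1}:=\frac1{\gamma_k^2\lambda_k},\qquad
d_{k+1}:=\|v_{k+1}-v_k\|,\qquad \xi_{k+1}:=a_{k+1}\|e_k\|.
\]
Here $A_k$ need not be the sum of the $a_i$. The linear system in~\eqref{Method} becomes
\begin{equation}\label{GradIdentity}
a_{k+1}\nabla f(x_{k+1})=v_k-v_{k+1}+a_{k+1}e_k.
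\end{equation}

For $k\ge1$, condition~\eqref{Decay} implies
\begin{equation}\label{Weights}
a_{k+1}\le2a_k,\qquad \beta_{k-1}A_{k+1}\le A_k,\qquad
\bigl(1-\gamma_k-\tfrac16\beta_{k-1}\bigr)A_{k+1}\le\tfrac56A_k.
\end{equation}
For $k\le k_0$ this is immediate, because $\gamma_k=\gamma_{k-1}=1$ and $\beta_{k-1}=0$. For $k>k_0$, let $t=t_k\ge1$ and $q=\frac{t+5}{t+4}\le\frac65$. Then $a_{k+1}/a_k\le q^3<2$, and $A_{k+1}/A_k\le q^4\le\frac{t+5}{t+1}$ by Bernoulli's inequality. It remains to note that $\beta_{k-1}=\frac{t-1}{t+5}$ and $1-\gamma_k-\frac16\beta_{k-1}=\frac{5t+1}{6(t+5)}$.

\section{Estimates for One Newton Step}\label{SecStep}

In this section and the next, $f$ is convex and satisfies~\eqref{Smooth}. The usual bound $\|e_k\|\le\frac{L_2}2\|s_k\|^2$ is not available. We replace it by a version of Nesterov's inequality~\cite{nesterov2021a} for a general modulus.

\begin{lemma}\label{LemError}
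For all $y\in\R^n$, $r>0$ and $\|s\|\le r$,
\begin{align}
\nabla^2f(y+s)&\preceq2\nabla^2f(y)+rM(r)I,\label{Stable}\\
\|\nabla f(y+s)-\nabla f(y)-\nabla^2f(y)s\|&\le\tfrac1{2r}\la\nabla^2f(y)s,s\ra+M(r)\|s\|^2.\label{Error}
\end{align}
\end{lemma}
\begin{proof}
For~\eqref{Stable}, use~\eqref{Smooth} with $x=y-s$ and $h=s$, together with $\nabla^2f(y-s)\succeq0$.

Mollification preserves convexity and~\eqref{Smooth}, so it suffices to prove~\eqref{Error} for $f\in C^3$. For a unit vector $u$,
\[
0\le\la\nabla^2f(y-ru)s,s\ra\le\la\nabla^2f(y)s,s\ra-rD^3f(y)[s,s,u]+rM(r)\|s\|^2.
\]
Hence the inner product of $u$ with the vector in~\eqref{Error} equals
\begin{align*}
\int_0^1(1-\tau)D^3f(y+\tau s)[s,s,u]\,d\tau
&\le\tfrac12D^3f(y)[s,s,u]+\tfrac12M(r)\|s\|^2\\
&\le\tfrac1{2r}\la\nabla^2f(y)s,s\ra+M(r)\|s\|^2.\qedhere
\end{align*}
\end{proof}

The new term in~\eqref{Error} is the curvature along the step, and the Hessian may be arbitrarily large. However, in~\eqref{Method} the step is a weighted second difference of the iterates. This lets us bound the curvature by the same second difference of the function values.

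\begin{lemma}\label{LemCurv}
Let $y=x+\beta(x-x_-)$ with $\beta\in[0,1]$, let $x_+=y+s$, and let $\|y-x\|+\frac12\|s\|\le r$. Then
\[
\la\nabla^2f(y)s,s\ra\le8\bigl[f(x_+)-(1+\beta)f(x)+\beta f(x_-)-\la\nabla f(x),s\ra\bigr]+rM(r)\|s\|^2.
\]
\end{lemma}
\begin{proof}
We have $x+\frac12s=\frac12x_++\frac{1-\beta}2x+\frac\beta2x_-$. By convexity and Taylor's formula, the expression in brackets is at least
\[
2\bigl(f(x+\tfrac12s)-f(x)\bigr)-\la\nabla f(x),s\ra=\tfrac14\la\nabla^2f(z)s,s\ra
\]
for some $z\in[x,x+\frac12s]$. Since $\|y-z\|\le r$, inequality~\eqref{Stable} gives $\nabla^2f(y)\preceq2\nabla^2f(z)+rM(r)I$.
\end{proof}

\section{Analysis of the Improved Rate}\label{SecRate}

We can now state the convergence result.

\begin{theorem}\label{ThUpper}
Let $f$ be convex and satisfy~\eqref{Smooth}, and let $R\ge\|x_0-\xs\|$. Assume that
\begin{equation}\label{Start}
f(x_0)-\fs\le4^{k_0}R^3M(R),\qquad\text{or that $M$ is constant.}
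\end{equation}
Then method~\eqref{Method} with the schedule~\eqref{Schedule} satisfies, for all $k\ge k_0$,
\[
f(x_{k+1})-\fs\le12\rho_k^3M(72\rho_k),\qquad \rho_k=\frac{6R}{k-k_0+5}.
\]
\end{theorem}

To absorb the second difference $\Delta_k:=F_{k+1}-(1+\beta_{k-1})F_k+\beta_{k-1}F_{k-1}$, our potential contains two consecutive residuals:
\[
\Phi_k:=A_k\bigl(\tfrac56F_k+\tfrac16F_{k-1}\bigr)+\tfrac12\|v_k-\xs\|^2+\tfrac16d_k^2+D\xi_k,\qquad k\ge1.
\]
\emph{In $\Phi_1$, the term with $F_0$ is omitted.} We will maintain the invariant $\Phi_k\le\frac12D^2$ by means of the inequality
\begin{equation}\label{Test}
3D\xi_{k+1}\le E_k+\tfrac13d_{k+1}^2,\qquad
E_k:=\begin{cases}\frac18D^2,&k=0,\\[2pt]
\frac16\bigl(A_{k+1}\Delta_k+d_k^2\bigr)+D\xi_k,&k\ge1.\end{cases}
\end{equation}

\begin{lemma}\label{LemStep}
Let $k\ge0$. Suppose that $\Phi_i\le\frac12D^2$ for $1\le i\le k$, that~\eqref{Decay} holds up to index $k$, and that $\|v_{k+1}-\xs\|\le2D$.
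\begin{enumerate}
\item[(i)] If~\eqref{Test} holds, then $\Phi_{k+1}\le\frac12D^2$.
\item[(ii)] If $\lambda_k\ge\bar\lambda_k$ and~\eqref{Start} holds, then~\eqref{Test} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By convexity, $(1-\gamma_k)F_k\ge F_{k+1}+\gamma_k\la\nabla f(x_{k+1}),\xs-v_{k+1}\ra$. Multiply by $A_{k+1}$, substitute~\eqref{GradIdentity} and expand the squares. Without using any hypothesis of the lemma, we get
\begin{equation}\label{Basic}
\begin{split}
&A_{k+1}F_{k+1}+\tfrac12\|v_{k+1}-\xs\|^2+\tfrac12d_{k+1}^2\\
&\qquad\le(1-\gamma_k)A_{k+1}F_k+\tfrac12\|v_k-\xs\|^2+\xi_{k+1}\|v_{k+1}-\xs\|.
\end{split}
\end{equation}
The last term is at most $2D\xi_{k+1}$. Adding $D\xi_{k+1}$ to both sides and using~\eqref{Test} gives
\[
A_{k+1}F_{k+1}+\tfrac12\|v_{k+1}-\xs\|^2+\tfrac16d_{k+1}^2+D\xi_{k+1}
\le(1-\gamma_k)A_{k+1}F_k+\tfrac12\|v_k-\xs\|^2+E_k.
\]
For $k=0$, this yields $\Phi_1\le\frac12R^2+\frac18D^2\le\frac12D^2$. For $k\ge1$, we move $\frac16A_{k+1}(F_{k+1}-F_k)$ to the left and obtain
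\[
\Phi_{k+1}\le A_{k+1}\Bigl[\bigl(1-\gamma_k-\tfrac16\beta_{k-1}\bigr)F_k+\tfrac16\beta_{k-1}F_{k-1}\Bigr]
+\tfrac12\|v_k-\xs\|^2+\tfrac16d_k^2+D\xi_k.
\]
By~\eqref{Weights}, the right-hand side is at most $\Phi_k$. For $k=1$, the residual $F_0$ does not appear, because $\beta_0=0$.

(ii) The points $v_0,\dots,v_k$ are within distance $D$ of $\xs$, and so is their convex combination $x_k$. Therefore
\[
d_{k+1}\le3D,\qquad\|s_k\|\le3\rho_k,\qquad\|y_k-x_k\|=\gamma_k\|v_k-x_k\|\le2\rho_k.
\]

Let $k\ge1$ and $m:=M(72\rho_k)$, so that $\lambda_k\ge20\rho_km$. Apply~\eqref{Error} with $r=72\rho_k$, and then Lemma~\ref{LemCurv} with $r=4\rho_k$:
\begin{align*}
3\rho_k\|e_k\|&\le\tfrac1{48}\la\nabla^2f(y_k)s_k,s_k\ra+3\rho_km\|s_k\|^2\\
&\le\tfrac16\bigl(\Delta_k+\|\nabla f(x_k)\|\|s_k\|\bigr)+\tfrac{37}{12}\rho_km\|s_k\|^2\\
&\le\tfrac16\bigl(\Delta_k+\|\nabla f(x_k)\|\|s_k\|+\lambda_k\|s_k\|^2\bigr).
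\end{align*}
After multiplication by $A_{k+1}$, this reads
\[
3D\xi_{k+1}\le\tfrac16\bigl(A_{k+1}\Delta_k+a_{k+1}\|\nabla f(x_k)\|d_{k+1}+d_{k+1}^2\bigr).
\]
By~\eqref{Weights}, and by~\eqref{GradIdentity} at the previous step,
\[
a_{k+1}\|\nabla f(x_k)\|d_{k+1}\le2(d_k+\xi_k)d_{k+1}\le d_k^2+d_{k+1}^2+6D\xi_k.
\]
This proves~\eqref{Test} for $k\ge1$.

Now let $k=0$. Put $B:=\nabla^2f(x_0)+\lambda_0I$, so that $Bs_0=-\nabla f(x_0)$. By~\eqref{Stable} with $r=2D$, we have $\nabla^2f\preceq2B$ on the segment $[x_0,x_0+\frac12s_0]$. Hence
\[
\fs\le f(x_0+\tfrac12s_0)\le f(x_0)-\tfrac14\la Bs_0,s_0\ra,
\]
and so $\la\nabla^2f(x_0)s_0,s_0\ra\le4F_0$. By~\eqref{Error}, $\|e_0\|\le2F_0/r+M(r)d_1^2$ for every $r\ge3D$. Put $m:=2^{k_0}M(72D)$. In the first case of~\eqref{Start} take $r=72\cdot2^{k_0}D$, for which $M(r)\le m$. In the second case let $r\to\infty$. In both cases, $\|e_0\|\le m(\frac1{36}D^2+d_1^2)$. Since $\lambda_0\ge20Dm$, we get $3D\xi_1\le\frac3{20}(\frac1{36}D^2+d_1^2)$, which implies~\eqref{Test}.
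\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThUpper}]
Assume that $\Phi_i\le\frac12D^2$ for $1\le i\le k$, and let $\lambda_k\ge\bar\lambda_k$ satisfy~\eqref{Decay}. Keep the earlier iterations fixed, and perform iteration $k$ with an arbitrary $\lambda\in[\lambda_k,\infty)$ in place of $\lambda_k$. The distance $z(\lambda):=\|v_{k+1}(\lambda)-\xs\|$ is continuous in $\lambda$, and it tends to $\|v_k-\xs\|\le D$ as $\lambda\to\infty$.

Whenever $z(\lambda)\le2D$, both parts of Lemma~\ref{LemStep} apply and give $z(\lambda)\le D$. So $z$ takes no values in $(D,2D]$, and by continuity $z(\lambda_k)\le D$. Thus~\eqref{Test} holds for the actual step, and $\Phi_{k+1}\le\frac12D^2$. By induction this is true for all $k$. Consequently,
\begin{equation}\label{Rate}
F_{k+1}\le\frac{3D^2}{5A_{k+1}}=\frac35\rho_k^2\lambda_k,
\end{equation}
and it remains to substitute $\lambda_k=\bar\lambda_k$.
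\end{proof}

With $M\equiv2L_2$ and $k_0=0$, we recover the rate $O(L_2R^3/k^3)$. If $D^3f$ is uniformly continuous, it has a concave modulus that tends to zero at the origin, and the rate is $o(1/k^3)$. For power moduli we obtain the following bound.

\begin{corollary}
Let $\|D^3f(x)-D^3f(y)\|\le L\|x-y\|^\nu$ with $\nu\in(0,1]$, and let $4^{k_0}LR^{3+\nu}\ge F_0$. Then the schedule~\eqref{Schedule} with $M(r)=Lr^\nu$ gives
\[
f(x_{k_0+k})-\fs\le12\cdot72^\nu L\Bigl(\frac{6R}{k+4}\Bigr)^{3+\nu}=O\Bigl(\frac{LR^{3+\nu}}{k^{3+\nu}}\Bigr),\qquad k\ge1.
\]
\end{corollary}

The initial residual enters only through the additive logarithmic term $k_0$. Some term of this kind is unavoidable: for $\nu=1$, the dimension-free complexity of second-order methods cannot be bounded in terms of $L$, $R$ and the accuracy alone~\cite[Theorem~1.2]{dorn2026}.

Inequality~\eqref{Test} can be checked by the method, since $\fs$ cancels in $\Delta_k$. This removes the need to know $M$. Take $k_0=0$ and any $\hat\lambda>0$. Start iteration $0$ with $\lambda_0=\hat\lambda$, and iteration $k\ge1$ with $\lambda_k=(\gamma_k/\gamma_{k-1})^2\lambda_{k-1}$. Double $\lambda_k$ until~\eqref{Test} and $\xi_{k+1}\le\frac12D$ both hold. Each trial costs one linear solve, one function value and one gradient, and it needs no new Hessian.

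\begin{corollary}\label{CorUniversal}
Let $M$ be any modulus for which~\eqref{Smooth}, \eqref{Start} with $k_0=0$, and $\hat\lambda\le\bar\lambda_0$ hold. Then this procedure gives $F_{k+1}\le24\rho_k^3M(72\rho_k)$ for all $k\ge0$. The total number of doublings in iterations $0,\dots,k$ is at most $\log_2\frac{2\bar\lambda_0}{\gamma_k\hat\lambda}$.
\end{corollary}
\begin{proof}
Assume the invariant up to index $k$. For an accepted step, let $z=\|v_{k+1}-\xs\|$. By~\eqref{Weights}, $(1-\gamma_k)A_{k+1}\le A_k$ for $k\ge1$, while $\gamma_0=1$. So~\eqref{Basic} gives $\frac12z^2\le\frac35D^2+\frac12Dz$, and $z\le2D$. By Lemma~\ref{LemStep}(i), the invariant is preserved.

The proof of Theorem~\ref{ThUpper} shows that every trial value $\lambda_k\ge\bar\lambda_k$ is accepted, since $D\xi_{k+1}\le\Phi_{k+1}\le\frac12D^2$. As $\bar\lambda_k$ satisfies~\eqref{Decay}, induction gives $\lambda_k\le2\bar\lambda_k\le2\gamma_k\bar\lambda_0$. Now use~\eqref{Rate}, and note that the number of doublings equals $\log_2(\lambda_k/(\gamma_k^2\hat\lambda))$.
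\end{proof}

Any modulus satisfying~\eqref{Smooth} meets the other two conditions after multiplication by a large enough constant. So this one procedure attains all the exponents $3+\nu$.

\section{Lower Bound for Predetermined Schedules}\label{SecFixed}

We return to the problem class of~\cite{doikov2026}.

\begin{theorem}\label{ThFixed}
Fix $N\ge1$ and $L_2,R>0$, and let $\alpha_k>0$ and $\beta_k\in[0,1]$, $0\le k<N$, be arbitrary. There is a convex function $f$ on $\R^n$, $n\le N+1$, with $L_2$-Lipschitz Hessian and a minimizer $\|\xs\|\le R$, such that method~\eqref{Method} started at $x_0=0$ satisfies
\[
\min_{0\le k\le N}f(x_k)-\fs\;\ge\;2^{-32}\,\frac{L_2R^3}{N^3}.
\]
For a single prescribed index $k\le N$, one can take $n=1$.
\end{theorem}

The hard function is almost linear, with a narrow bump of curvature at every query point. The bumps keep all Newton steps short, so a fast method must gather speed through momentum. Then it takes an influential step at a point far ahead of the earlier queries. Just before that point we hide a sharp increase of the slope, which throws the iterates far back.

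We first work in dimension one. Any numbers $s_0,\dots,s_{N-1}$ generate a trajectory by $x_0=y_0=0$, $x_{l+1}=y_l+s_l$ and $y_{l+1}=x_{l+1}+\beta_l(x_{l+1}-x_l)$. The quantities $x_k$, $y_k$ and $y_k-x_k$ are linear combinations of $s_0,\dots,s_{k-1}$ with nonnegative coefficients. In particular,
\[
x_k=\sum_{l<k}b_{kl}s_l,\qquad b_{kl}:=\sum_{m=l}^{k-1}\prod_{i=l}^{m-1}\beta_i,
\]
and $b_{kl}$ is nondecreasing in $k$. For a slope $\eta>0$, define the \emph{reference steps} and their cumulative effect:
\[
h:=\sqrt{\frac\eta{2N}},\qquad\bar s_l:=\frac\eta{h+\lambda_l},\qquad X_k(\eta):=\sum_{l<k}b_{kl}\bar s_l.
\]

\begin{lemma}\label{LemHard}
Let $r>0$, $\mu:=2^{-16}r^2/N^3$ and $0<\eta\le\mu$. In each of the following cases there is a convex $g:\R\to\R$ with $3$-Lipschitz second derivative on which the iterates of~\eqref{Method} have the stated property.
\begin{enumerate}
\item[(a)] $g$ has a minimizer in $[0,3r]$, and $g(x_k)-g^\star\ge\frac12\eta r$ for all $k\le N$ with $X_k(\eta)\le r$.
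\item[(b)] $g$ has a minimizer in $[0,16r]$, and $g(x_k)-g^\star\ge\mu^2r/\eta$ for all $k\le N$ with $r<X_k(\eta)\le16r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta:=r/(16N)$, so that $\delta^2=256N\mu$. For $Y=(Y_0,\dots,Y_{N-1})\in\R^N$, put
\[
p_Y(t):=-\eta+\int_{-\infty}^t\max_l\,(h-|\tau-Y_l|)_+\,d\tau,\qquad
\Theta(t):=\int_{-\infty}^t(\delta-|\tau+\delta|)_+\,d\tau.
\]
Both functions have nonnegative $1$-Lipschitz derivatives. Since $Nh^2=\eta/2$, we have $-\eta\le p_Y\le-\eta/2$. Also $p_Y'(Y_l)=h$ for all $l$. The function $\Theta$ equals $0$ for $t\le-2\delta$ and $\delta^2$ for $t\ge0$, and $\Theta'$ vanishes on both of these closed rays.

(a) Define $g_Y$ up to a constant by $g_Y'(t)=p_Y(t)+\Theta(t-3r)$, and let
\begin{equation}\label{TrueStep}
s_l(Y):=-\frac{g_Y'(Y_l)}{g_Y''(Y_l)+\lambda_l}.
\end{equation}
Let $T(Y)=(y_0,\dots,y_{N-1})$ be generated by these steps. The map $T:\R^N\to\R^N$ is continuous and bounded, so it has a fixed point $Y$ by Brouwer's theorem. The corresponding trajectory is that of method~\eqref{Method} on $g:=g_Y$.

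Since $g'\ge-\eta$ and $g''(y_l)\ge h$, we have $s_l\le\bar s_l$, and hence $x_k\le X_k(\eta)$. The claim follows because $g'\le-\eta/2$ on $(-\infty,2r]$ and $g'(3r)>0$.

(b) We may assume that some $k\le N$ satisfies $r<X_k(\eta)\le16r$. Let $K$ be the smallest such index, and let $\bar x_l,\bar y_l$ be generated by the reference steps. Note that $\bar s_l\le\eta/h=\sqrt{2N\eta}\le r/(4N)$.

\emph{Finding an influential step.} Call an index $l$ \emph{slow} if $\bar y_l-\bar x_l<r/(4N)$. In particular, $l=0$ is slow. Let $u_{l+1}$ be the part of $\bar x_{l+1}-\bar x_l$ contributed by steps with slow indices. If $l$ is slow, then
\[
u_{l+1}\le(\bar y_l-\bar x_l)+\bar s_l\le\frac r{2N}.
\]
Otherwise, $u_{l+1}=\beta_{l-1}u_l\le u_l$. So the slow steps contribute at most $r/2$ to $X_K(\eta)>r$. Therefore, some $j<K$ satisfies
\begin{equation}\label{Influential}
\bar y_j-\bar x_j\ge\frac r{4N}=4\delta,\qquad b_{Kj}\bar s_j\ge\frac r{2N}.
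\end{equation}

\emph{The function.} Define a convex function with $3$-Lipschitz second derivative by
\[
g_Y'(t):=p_Y(t)+\Theta(t-Y_j)-\mu\bigl(1-\Theta(t)/\delta^2\bigr).
\]
Let $s_l(Y):=-p_Y(Y_l)/(h+\lambda_l)$ for $l<j$, and use~\eqref{TrueStep} for $l\ge j$. As before, the resulting map $T$ has a fixed point $Y$, and we set $g:=g_Y$. For $l<j$ we have $\frac12\bar s_l\le s_l\le\bar s_l$. By~\eqref{Influential},
\[
0=y_0\le\dots\le y_{j-1}\le x_j\le y_j-2\delta,\qquad y_j\le\bar y_j\le X_K(\eta)\le16r.
\]
Thus the last two terms of $g'$, and their derivatives, vanish at $y_0,\dots,y_{j-1}$. So~\eqref{TrueStep} holds for every $l$, and our trajectory is that of method~\eqref{Method} on $g$.

\emph{The error.} We have $g''(y_j)=h$ and $g'(y_j)\ge\delta^2-\eta\ge128N\mu$. Since $g'(0)<0$, there is a minimizer in $[0,y_j]$. Moreover, $s_j\le-(128N\mu/\eta)\bar s_j$. For every $l$, the bounds $g'\ge-2\mu$ and $g''(y_l)\ge h$ give $s_l\le(2\mu/\eta)\bar s_l$. Hence, for $k\ge K$ with $X_k(\eta)\le16r$,
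\[
x_k\le\frac{2\mu}\eta\cdot16r-\frac{128N\mu}\eta\cdot\frac r{2N}=-\frac{32\mu r}\eta.
\]
Finally, $g'\le-\mu$ on $(-\infty,-2\delta]$, and $2\delta\le\mu r/\eta$. So $g(x_k)-g(-2\delta)\ge31\mu^2r/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThFixed}]
Multiplying $f$ and all $\lambda_k$ by the same constant does not change the iterates, so we may assume $L_2=3$. For $i\ge0$, let
\[
r_i:=2^{-i}R/19,\qquad\mu_i:=2^{-16}r_i^2/N^3,\qquad\eta_i:=32^{-i}\mu_0\le\mu_i.
\]
Then $\mu_i^2r_i/\eta_i=\mu_0r_0$ for all $i$. The function of Lemma~\ref{LemHard}(a) for $(r_0,\eta_0)$ has error at least $\frac12\mu_0r_0$ at every $k$ with $X_k(\eta_0)\le r_0$. This includes $k=0$.

Consider any other $k\le N$. The ratio $X_k(\eta)/\eta$ is bounded and nonincreasing in $\eta$, and $\eta_i/r_i\to0$. So there is a smallest $i\ge0$ with $X_k(\eta_{i+1})\le r_{i+1}$. For this $i$,
\[
r_i<X_k(\eta_i)\le32X_k(\eta_{i+1})\le16r_i.
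\]
The function of Lemma~\ref{LemHard}(b) for $(r_i,\eta_i)$ then has error at least $\mu_0r_0$ at index $k$.

We have used at most $N+1$ univariate functions. Let $f$ be their sum, each in its own coordinate. Its Hessian is diagonal and $3$-Lipschitz, and method~\eqref{Method} acts on the coordinates separately. There is a minimizer with $\|\xs\|^2\le(9+256\cdot\frac43)r_0^2\le R^2$. For every $k\le N$,
\[
F_k\ge\frac{\mu_0r_0}2=\frac{L_2R^3}{2^{17}\cdot3\cdot19^3N^3}\ge2^{-32}\frac{L_2R^3}{N^3}.
\]
For a single index, one of the summands suffices.
\end{proof}

\section{Lower Bound for Adaptive Rules}\label{SecAdaptive}

Now let the parameters depend on the objective. A \emph{rule} chooses $\alpha_k>0$ as a deterministic function of the values, gradients and Hessians of $f$ at $y_0,x_1,y_1,\dots,x_k,y_k$. It chooses $\beta_k\in[0,1]$ after also seeing them at $x_{k+1}$. It may know $M$ and $R$. This covers, for example, regularization by the gradient norm and restarts based on function values or gradients. It does not cover searches with rejected trial points.

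Denote $\varphi(r):=r^3M(r)$. If $F_0\le\varphi(R)$, Theorem~\ref{ThUpper} guarantees $F_k\le\varphi(r_k)$ with $r_k=432R/(k+4)$. We show that this harmonic sequence cannot be replaced by any summable one.

\begin{theorem}\label{ThAdaptive}
Fix a modulus $M$, a radius $R$ and positive numbers $r_k$. Suppose that a rule guarantees $F_k\le\varphi(r_k)$ for all $k\ge1$ on every convex $f:\R^2\to\R$ that satisfies~\eqref{Smooth}, $\|x_0-\xs\|\le R$ and $F_0\le\varphi(R)$. Then
\[
\sum_{k\ge1}r_k=\infty.
\]
For $M\equiv L_2$, it is enough to assume the guarantee for functions with $L_2$-Lipschitz Hessian.
\end{theorem}
\begin{proof}
Let $x_0=0$, and suppose that the series converges. Choose $K\ge1$ with $\sum_{k>K}r_k\le R/400$, and let $\ell:=R/(16K^2)$.

\emph{The functions.} Put
\[
S(t):=\ell\ln(1+e^{-t/\ell}),\qquad P(\tau):=\frac1{20}\int_0^{\max\{\tau,0\}}(\tau-u)^2M(u)\,du.
\]
Both functions are convex and nonnegative. We have $-1<S'<0$, and $|S'(t)|\le2\ell S''(t)$ for $t\ge0$. The functions $P,P',P''$ vanish for $\tau\le0$. For $\tau>0$, the bound $M(u)\ge uM(\tau)/\tau$ on $(0,\tau]$ gives $P(\tau)\ge\varphi(\tau)/240$.

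Take a small $\sigma\in(0,R/120]$, and let $\eta:=P(\sigma)/(4\sigma)$, which tends to zero with $\sigma$. For $b\in[0,R/2]$, define
\[
f_b(t,w):=\eta S(t)+P(t-w-b)+P(w).
\]
A modulus is subadditive, so $P$ satisfies~\eqref{Smooth} with $M/10$. Hence the last two terms of $f_b$ satisfy it with $4M/10$ and $M/10$. The first term satisfies it with $M/2$ when $\sigma$ is small, because $S'''$ and $S''''$ are bounded and $M(r)\ge M(1)\min\{1,r\}$. If $M\equiv L_2$, the Lipschitz constant of $\nabla^2f_b$ is at most $\frac{2\sqrt2+1}{10}L_2+O(\eta)\le L_2$.

The function $f_b$ is coercive. At a minimizer, $P'(t-w-b)=P'(w)=\eta|S'(t)|\in(0,\eta)$. Since $P'(\sigma)\ge4\eta$, both $t-w-b$ and $w$ lie in $(0,\sigma)$, and the minimizer has norm at most $b+3\sigma\le R$. Also $F_0\le\eta S(0)\le\varphi(R)$ for small $\sigma$. So the guarantee applies to all $f_b$.

Let $\tau:=\max\{t-w-b,w\}$. If $\tau\ge\sigma$, then $P(\tau)\ge4\eta\tau$ by convexity. Since $t-b\le2\tau$,
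\[
f_b(t,w)-f_b(b,0)\ge P(\tau)-2\eta\tau\ge\varphi(\tau)/480>\varphi(\tau/8).
\]
Therefore, the iterate $x_k=(t,w)$ produced on $f_b$ must satisfy
\begin{equation}\label{Trap}
\max\{t-w-b,\,w\}\le u_k:=8r_k+\sigma.
\end{equation}

\emph{The first $K$ iterations.} Run the rule on $f_{R/2}$. We identify a point $(t,0)$ with the number $t$. From any $y_k\in[0,R/2]$, the Newton step goes to the right along the axis $w=0$ and has length at most $2\ell$. Since $\beta_k\le1$, induction gives
\[
0=y_0\le x_1\le y_1\le\dots\le x_K\le\ell K(K+1)\le R/8.
\]

\emph{Later iterations.} Let $k\ge K$, and suppose that all points up to $x_k$ lie on the axis in nondecreasing order, with $x_k\le R/4$. Then $y_k\ge x_k$ also lies on the axis. We claim that
\begin{equation}\label{Speed}
y_k-x_k\le3u_{k+1},\qquad0\le x_{k+1}-y_k\le u_{k+1}.
\end{equation}

Take $b=x_k$. The oracle answers for $f_b$ and $f_{R/2}$ agree at all points up to $x_k$, so the rule reaches the same $y_k$ on $f_b$. Let $(s_t,s_w)$ be the Newton step that it then takes on $f_b$, with some regularization $\lambda>0$. Adding the two rows of the linear system gives
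\[
\bigl(\eta S''(y_k)+\lambda\bigr)s_t+\lambda s_w=-\eta S'(y_k)>0.
\]
Hence $s_t\ge-(s_w)_+$. The new point has $w=s_w$ and $t-w-b\ge y_k-x_k-2(s_w)_+$. One of these two numbers is at least $(y_k-x_k)/3$. By~\eqref{Trap}, the first bound in~\eqref{Speed} follows. In particular, $y_k\le R/2$.

Now take $b=y_k$. The answers for $f_b$ and $f_{R/2}$ agree at all points up to $y_k$. So both runs produce the same $x_{k+1}$, which lies on the axis to the right of $y_k$. Then~\eqref{Trap} gives the second bound in~\eqref{Speed}.

\emph{The contradiction.} Let $K'>K$ be the first index with $r_{K'}\le\sigma$. Then $(K'-K-1)\sigma\le R/400$, and
\[
\sum_{k=K+1}^{K'}4u_k\le\frac{32R}{400}+\frac{4R}{400}+4\sigma\le\frac R8.
\]
By induction,~\eqref{Speed} applies for $K\le k<K'$, and $x_{K'}\le R/4$. Consequently,
\[
\eta\bigl(S(R/4)-S(R/2)\bigr)\le F_{K'}\le\varphi(\sigma)\le240P(\sigma)=960\,\eta\sigma.
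\]
The positive number $S(R/4)-S(R/2)$ does not depend on $\sigma$, so this is false for small $\sigma$.
\end{proof}

\begin{corollary}
Let $\varepsilon>0$. No rule guarantees $F_k=O(1/k^{3+\varepsilon})$ uniformly over convex functions with $L_2$-Lipschitz Hessian and $\|x_0-\xs\|\le R$. For $M(r)=Lr^\nu$, no rule guarantees $F_k=O(1/k^{3+\nu+\varepsilon})$ uniformly over the class of Theorem~\ref{ThAdaptive}.
\end{corollary}

\section{Discussion}

With predetermined parameters, iteration~\eqref{Method} exploits up to one more order of smoothness than was known, and its exponent $3+\nu$ is sharp for all $\nu\in[0,1]$. In particular, tuning its two scalar sequences cannot produce the optimal guarantee $F_k=O(1/k^{7/2})$ for Lipschitz Hessians.

Our lower bounds leave two cases open. Theorem~\ref{ThFixed} covers the best iterate at a known horizon, but only for Lipschitz Hessians, and we do not know whether it extends to every modulus. Theorem~\ref{ThAdaptive} covers every modulus and adaptive rules, but it uses the guarantee at all iterations. It does not exclude an adaptive rule whose \emph{best} iterate converges faster.

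On the algorithmic side, our absolute constant is much larger than that of~\cite{doikov2026}, whose schedule remains preferable when only $L_2$ is known. Corollary~\ref{CorUniversal} removes the smoothness parameters but still needs the bound $R$. It would be useful to remove that requirement too.

\end{document}
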